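\documentclass[reqno]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dell}{dell}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pdim}{projdim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\Findim}{Findim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\title[The depth, the delooping level and the balance of Tor]{The depth, the delooping level \\ and the balance of Tor}
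\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'elinas proved that the depth and the delooping level of a Noetherian semiperfect ring both equal its left finitistic dimension, provided that each simple module satisfies its first non-trivial Auslander--Bridger grade condition. For Artinian rings the big finitistic dimension then has the same value. We give a short proof of this theorem from first principles. The central step computes one Tor group in two ways, and so embeds a simple module of grade $n$ in a module of projective dimension at most $n$. This replaces the spherical filtration theorem and the adjunction for syzygies.
\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{5pt}

\section*{Introduction}

The Auslander--Buchsbaum formula identifies the finitistic dimension of a commutative local Noetherian ring with its depth. For a noncommutative Noetherian semiperfect ring $\Lambda$ the depth gives only a lower bound, which goes back to Jans \cite{Ja61}. G\'elinas \cite{Ge22} supplied an upper bound by introducing the delooping level, so that
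\begin{align*}
	\depth \Lambda \leq \findim \Lambda^{op} \leq \dell \Lambda.
\end{align*}
He also found a condition which closes the gap. For a simple module $S$ of finite grade $n$, it reads
\begin{align}\label{condition}
	\Ext^j_{\Lambda^{op}}(\Ext^n_\Lambda(S,\Lambda),\Lambda) = 0 \quad \textup{for all } j < n. \tag{$*$}
\end{align}
Nothing is required of simple modules of infinite grade. The purpose of this note is to give an elementary proof of his main theorem \cite[Thm.~2.12]{Ge22}.

\begin{thm*}[G\'elinas; Thm.~\ref{maintheorem} below]
If every simple module of finite grade over a Noetherian semiperfect ring $\Lambda$ satisfies \eqref{condition}, then
\begin{align*}
	\depth \Lambda = \findim \Lambda^{op} = \dell \Lambda.
\end{align*}
When $\Lambda$ is Artinian, this common value is also $\Findim \Lambda^{op}$.
\end{thm*}

\subsection*{Embedding a simple module}
The difficulty lies in the inequality $\dell S \leq \grade S$. Let $S$ have grade $n \geq 1$, and put $E = \Ext^n_\Lambda(S,\Lambda)$. Condition \eqref{condition} says that $E$ has grade at least $n$, as $S$ does, so we can treat the two modules in the same way. Dualising their projective resolutions and stopping after $n$ steps gives projective resolutions of a left module $T_S \supseteq E$ and of a right module $T_E$. Either of these resolutions computes $\Tor_n^\Lambda(T_E,T_S)$, and the two answers are
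\begin{align*}
	\Hom_\Lambda(S,T_E) \cong \Tor_n^\Lambda(T_E,T_S) \cong \Hom_{\Lambda^{op}}(E,T_S).
\end{align*}
The right hand side contains the inclusion of $E$, so it is non-zero. Hence $S$ embeds in $T_E$, which has projective dimension at most $n$, and the horseshoe lemma gives $\dell S \leq n$.

Apart from the existence of projective covers, the whole proof uses only the basic properties of Ext and Tor.

\subsection*{Earlier work}
The proof in \cite{Ge22} constructs an exact sequence from the spherical filtration theorem \cite[Thm.~2.37]{AB69} and the lemmas accompanying it. It deduces that $\Sigma^n\Omega^n S$ is torsionfree, where $\Sigma$ is the left adjoint of $\Omega$ from \cite{AR96}, and concludes by means of the unit of this adjunction. The Artinian case also calls on a theorem of Matlis \cite{Ma59}. G\'elinas outlines a second route through higher Auslander--Bridger sequences, conditional on \cite[Conj.~2.21]{Ge22}. We use none of these tools. In exchange, we say nothing about the unit map itself, which is described in \cite[Prop.~2.11]{Ge22} but does not enter the statement of the main theorem.

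The idea of bounding the delooping level by embedding simple modules in modules of finite projective dimension is due to Ringel \cite[2.3, 2.4]{Ri21}, who applied it to Nakayama algebras. The work closest to ours is that of Otake. Over a commutative local ring, he embeds the residue field in a module stably equivalent to our $T_E$ \cite[Cor.~2.5]{Ot23}. He derives this from the Auslander--Bridger approximation theorem and a torsionfreeness theorem of Dey--Takahashi \cite[Thm.~4.1]{DT23}. In \cite[Prop.~2.10]{Ot26} he relates such embeddings to the delooping level over two-sided Noetherian rings, again through higher torsionfreeness.

The modules $T_X$ are classical: they appear in Jans's argument, and they are the transposes $\Tr \Omega^{n-1}X$ of \cite{AB69}. The formula for their top Tor in Lemma~\ref{duallemma} is also standard; compare \cite[Lemmas~3.1, 3.2]{Ot23}. What we contribute is the proof of Proposition~\ref{embedding}, which obtains the embedding by applying this formula to both arguments of Tor.

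\subsection*{Structure of the paper}
\begin{itemize}
	\item Section~\ref{sectionbounds} recalls the definitions, constructs $T_X$, and proves the inequalities that hold without any grade condition.
	\item Section~\ref{sectiongrade} constructs the embedding. The main theorem follows in \ref{subsectionmain}.
\end{itemize}

\subsection*{Conventions and notation}
Throughout, $\Lambda$ is a left and right Noetherian semiperfect ring with Jacobson radical $J$, and Artinian means left and right Artinian. Modules are finitely generated right modules unless we say otherwise, and left modules are regarded as $\Lambda^{op}$-modules. On either side we write $X^* = \Hom(X,\Lambda)$. The modules $X^*$ and $\Ext^i(X,\Lambda)$ are finitely generated and live on the side opposite to $X$.

We write $\Omega^i X$ for the $i$-th syzygy in any resolution of $X$ by finitely generated projectives, with $\Omega^0X = X$. It is well defined up to projective summands. We call $X$ a \emph{stable retract} of $Y$ if it is a direct summand of $Y \oplus P$ for some projective module $P$. The infimum of the empty set is $\infty$.

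\section{The two bounds on the finitistic dimension}\label{sectionbounds}

We denote by $\findim \Lambda^{op}$ the supremum of the finite projective dimensions of finitely generated left modules, and by $\Findim \Lambda^{op}$ the same supremum over all left modules.

\begin{defn}[{\cite{Ge22}}]
The \emph{grade} and the \emph{delooping level} of a module $X$ are
\begin{align*}
	\grade X &:= \inf\{\, i \geq 0 \mid \Ext^i(X,\Lambda) \neq 0 \,\},\\
	\dell X &:= \inf\{\, i \geq 0 \mid \Omega^i X \textup{ is a stable retract of } \Omega^{i+1}N \textup{ for some module } N \,\}.
\end{align*}
We set $\depth \Lambda := \sup_S \grade S$ and $\dell \Lambda := \sup_S \dell S$, with $S$ ranging over the simple right modules.
\end{defn}

\subsection{Dualising a resolution}
Let $n \geq 1$, and let $X$ be a module on either side, with a resolution $P_\bullet \to X$ by finitely generated projectives. Put
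\begin{align*}
	T_X := \coker(P_{n-1}^* \to P_n^*).
\end{align*}
This is a module on the opposite side. We omit $n$ and $P_\bullet$ from the notation.

\begin{lem}\label{duallemma}
Suppose that $\grade X \geq n \geq 1$.
\begin{enumerate}[i)]
	\item $\Ext^n(X,\Lambda)$ is a submodule of $T_X$.
	\item $\pdim T_X \leq n$.
	\item If $X$ and $M$ are right modules, then $\Tor_n^\Lambda(M,T_X) \cong \Hom_\Lambda(X,M)$. If they are left modules, then $\Tor_n^\Lambda(T_X,M) \cong \Hom_{\Lambda^{op}}(X,M)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part i) holds because $\Ext^n(X,\Lambda) = \ker(P_n^* \to P_{n+1}^*)/\im(P_{n-1}^* \to P_n^*)$. Since $\Ext^i(X,\Lambda) = 0$ for $i < n$, the sequence
\begin{align*}
	0 \to P_0^* \to P_1^* \to \cdots \to P_n^* \to T_X \to 0
\end{align*}
is exact. It is therefore a projective resolution of $T_X$, with $P_0^*$ in degree $n$, and ii) follows. For right modules, this resolution and the natural isomorphisms $M \otimes_\Lambda P_i^* \cong \Hom_\Lambda(P_i,M)$ give
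\begin{align*}
	\Tor_n^\Lambda(M,T_X) \cong \ker\bigl(\Hom_\Lambda(P_0,M) \to \Hom_\Lambda(P_1,M)\bigr) \cong \Hom_\Lambda(X,M).
\end{align*}
The computation for left modules is symmetric.
\end{proof}

\subsection{The inequalities}
The next result is \cite[Prop.~1.3]{Ge22}, and we include a proof for completeness. The lower bound is Jans's argument. The upper bound is G\'elinas's Tor argument, which applies directly to the big finitistic dimension as well.

\begin{prop}\label{inequalities}
We have $\depth \Lambda \leq \findim \Lambda^{op} \leq \dell \Lambda$. For Artinian $\Lambda$, we also have $\findim \Lambda^{op} \leq \Findim \Lambda^{op} \leq \dell \Lambda$.
\end{prop}

\begin{proof}
Let $S$ be simple, and let $n$ be any integer with $1 \leq n \leq \grade S$. By Lemma~\ref{duallemma}, we have $\pdim T_S \leq n$ and $\Tor_n^\Lambda(S,T_S) \cong \Hom_\Lambda(S,S) \neq 0$. So the left module $T_S$ has projective dimension exactly $n$. Thus $\grade S \leq \findim \Lambda^{op}$, whether or not $\grade S$ is finite.

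For the upper bounds, let $M$ be a left module of projective dimension $m$, with $1 \leq m < \infty$. We take $M$ to be finitely generated, except that it may be arbitrary when $\Lambda$ is Artinian. Projective covers exist for finitely generated modules over a semiperfect ring, and for all modules over an Artinian ring \cite{Bass60}. In both cases, then, $M$ has a minimal projective resolution $F_\bullet$. Its differentials vanish modulo $J$, so
\begin{align*}
	\Tor_m^\Lambda(\Lambda/J,M) \cong F_m/JF_m \neq 0.
\end{align*}
Here we use Nakayama's lemma, which holds for all modules when $J$ is nilpotent. As $\Lambda/J$ is semisimple, some simple module $S$ has $\Tor_m^\Lambda(S,M) \neq 0$.

Suppose that $d := \dell S < m$, and choose $N$ such that $\Omega^dS$ is a stable retract of $\Omega^{d+1}N$. The functor $\Tor^\Lambda_{m-d}(-,M)$ vanishes on projectives. Hence $\Tor_m^\Lambda(S,M) \cong \Tor^\Lambda_{m-d}(\Omega^dS,M)$ is a direct summand of
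\begin{align*}
	\Tor^\Lambda_{m-d}(\Omega^{d+1}N,M) \cong \Tor^\Lambda_{m+1}(N,M) = 0,
\end{align*}
a contradiction. So $m \leq \dell S \leq \dell \Lambda$.
\end{proof}

\section{The grade condition for simple modules}\label{sectiongrade}

We now bring in condition \eqref{condition}. It is used exactly once, to apply Lemma~\ref{duallemma} to the module $\Ext^n_\Lambda(S,\Lambda)$.

\begin{prop}\label{embedding}
A simple module $S$ of finite grade $n$ which satisfies \eqref{condition} embeds in a module of projective dimension at most $n$.
\end{prop}

\begin{proof}
Since $S$ is simple, it suffices to find a non-zero map from $S$ to such a module. If $n = 0$, there is a non-zero map $S \to \Lambda$.

Let $n \geq 1$. The left module $E := \Ext^n_\Lambda(S,\Lambda)$ is non-zero, and $\grade E \geq n$ by \eqref{condition}. So Lemma~\ref{duallemma} applies to both $S$ and $E$, with the same $n$. Using part iii) first for $S$ and then for $E$, we get
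\begin{align*}
	\Hom_\Lambda(S,T_E) \cong \Tor_n^\Lambda(T_E,T_S) \cong \Hom_{\Lambda^{op}}(E,T_S).
\end{align*}
The last group is non-zero, because $E \subseteq T_S$ by part i). Hence there is a non-zero map $S \to T_E$, and $\pdim T_E \leq n$ by part ii).
\end{proof}

Such an embedding deloops the $n$-th syzygy.

\begin{lem}[Ringel {\cite[2.3]{Ri21}}]\label{horseshoe}
If $X$ is a submodule of a module $T$ with $\pdim T \leq n$, then $\dell X \leq n$.
\end{lem}

\begin{proof}
Put $N = T/X$. For suitable choices of syzygies, the horseshoe lemma gives an exact sequence
\begin{align*}
	0 \to \Omega^n X \to \Omega^n T \to \Omega^n N \to 0.
\end{align*}
The middle term is projective, so $\Omega^n X$ is an $(n+1)$-st syzygy of $N$.
\end{proof}

\subsection{Main theorem}\label{subsectionmain}

\begin{thm}[G\'elinas]\label{maintheorem}
If every simple module of finite grade over a Noetherian semiperfect ring $\Lambda$ satisfies \eqref{condition}, then
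\begin{align*}
	\depth \Lambda = \findim \Lambda^{op} = \dell \Lambda.
\end{align*}
When $\Lambda$ is Artinian, this common value is also $\Findim \Lambda^{op}$.
\end{thm}

\begin{proof}
Every simple module $S$ satisfies $\dell S \leq \grade S$. This is trivial when the grade is infinite, and otherwise follows from Proposition~\ref{embedding} and Lemma~\ref{horseshoe}. Thus $\dell \Lambda \leq \depth \Lambda$, and all the inequalities of Proposition~\ref{inequalities} are equalities.
\end{proof}

We recover the two applications given in \cite[Cor.~2.13, Thm.~3.1]{Ge22}.

\begin{cor}
An Artinian ring $\Lambda$ whose simple modules of finite grade satisfy \eqref{condition} has $\findim \Lambda^{op} = \Findim \Lambda^{op}$. \qed
\end{cor}

\begin{exmp}
Let $R$ be a commutative local Noetherian ring of depth $n$ with residue field $k$. Then $\Ext^n_R(k,R)$ is a non-zero finite direct sum of copies of $k$, so it has grade $n$. Hence \eqref{condition} holds, and $\depth R = \findim R = \dell R$.

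In this case Proposition~\ref{embedding} is familiar, since $k$ embeds in $R/(x_1,\dots,x_n)$ for a maximal regular sequence $x_1,\dots,x_n$. The module $T_E$ plays the role of this quotient over rings where regular sequences are not available.
\end{exmp}

We close with two ways in which the hypotheses can be relaxed.

\begin{rem}
In place of \eqref{condition}, it is enough that $\Ext^n_\Lambda(S,\Lambda)$ have a non-zero submodule of grade at least $n$. Indeed, the proof of Proposition~\ref{embedding} goes through unchanged with this submodule as $E$.
\end{rem}

\begin{rem}
The equalities $\depth \Lambda = \findim \Lambda^{op} = \dell \Lambda$ hold under \eqref{condition} for every two-sided Noetherian ring, in line with a comment in the conventions of \cite{Ge22}. We used semiperfectness only in Proposition~\ref{inequalities}, to find a simple $S$ with $\Tor_m^\Lambda(S,M) \neq 0$. For finitely generated $M$ this can be done as follows.

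Take a resolution $F_\bullet \to M$ of length $m = \pdim M \geq 1$ by finitely generated projectives. The injection $F_m \to F_{m-1}$ does not split, so the right module $C = \coker(F_{m-1}^* \to F_m^*)$ is non-zero. Being finitely generated, it has a simple quotient $S$. The isomorphisms $S \otimes_\Lambda F_i \cong \Hom_\Lambda(F_i^*,S)$ then give $\Tor_m^\Lambda(S,M) \cong \Hom_\Lambda(C,S) \neq 0$.
\end{rem}

\end{document}
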